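\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}

\title{Approximate Spanning Tree Counting from\\ Two Random Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Peng, and Yang that the spanning trees of a graph with $n$ vertices and $m$ edges can be counted to within a factor of $1+\eps$, with high probability, in $\Otil(m^{1.5}\eps^{-1})$ time.\footnote{Throughout, $\Otil(\cdot)$ hides a factor of $\log^{O(1)} m$.}
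The proof gives the stronger bound $\Otil(m\sqrt{n}\,\eps^{-1})$.
It needs no electrical flow localization, sparsification, or recursion. We reduce the problem to estimating the trace of one entrywise nonnegative matrix, and estimate that trace by letting each vertex pick the better of two random colorings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By the matrix tree theorem, counting the spanning trees of a weighted graph amounts to computing the determinant of its Laplacian with one row and column deleted. Linear systems in this matrix can be solved in nearly-linear time~\cite{ST14}, so it is natural to ask how many solves it takes to approximate its determinant.

One line of work on this determinant eliminates vertices and sparsifies the Schur complements that arise. It gave running times of $\Otil(n^2\eps^{-2})$~\cite{DPPR17} and then $m^{1+o(1)}+n^{15/8+o(1)}\eps^{-7/4}$~\cite{CGPSSW18}. Li and Yang~\cite{LY26} recently brought it to $\Otil(m+n^{1.5}\eps^{-1})$ by means of $\ell_1$-regularized resistances, which they compute with spanning tree samplers and a flow diffusion solver.
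Liu, Peng, and Yang~\cite{LPY25} obtained $\Otil(m^{1.5}\eps^{-1})$ by a shorter route, deleting a batch of weakly correlated edges in each of $\Otil(\sqrt m\,\eps^{-1})$ rounds. Their batches exist by the electrical flow localization theorem~\cite{SRS18}, since sharpened in~\cite{GGNS26}. Finding the batches also takes Cauchy sketches, leverage score estimates, and the elimination of low-degree vertices.

The obstacle in all of these works is accuracy: the log determinant is a sum of about $n$ terms and is needed to additive error $\eps$. The direct approach writes it as the trace of a matrix logarithm and probes that matrix with random sign vectors~\cite{Hut90,HEB14,HMS15}, for which the standard variance bound asks for about $n\eps^{-2}$ probes. We show that about $\sqrt n\,\eps^{-1}$ better chosen probes suffice, because the off-diagonal entries of the logarithm all have the same sign.

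\begin{theorem}
\label{thm:main}
Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges, and polynomially bounded weights, let $\cT(G)$ be its weighted spanning tree count, and let $0<\eps<1$. In time
\[
\Otil(m\sqrt n\,\eps^{-1})\le \Otil(m^{1.5}\eps^{-1})
\]
one can compute a number that, with high probability, lies between $\cT(G)/(1+\eps)$ and $(1+\eps)\cT(G)$.
\end{theorem}

This contains the main theorem of~\cite{LPY25}. It matches~\cite{LY26} on sparse graphs and is slower on dense ones, so the contribution is the proof. Beyond textbook linear algebra and probability, it uses only the matrix tree theorem and a linear system solver, both of which are also used in~\cite{LPY25,LY26}. The graph is never modified, and a single second moment calculation replaces the analysis of errors across rounds.

Our estimator builds on several earlier ideas. From~\cite{LPY25} we take the use of an unsigned probe followed by a signed one, and the idea of bounding the variance by squared $\ell_1$ correlations. Putting random signs on color classes is known as stochastic probing. Frommer, Rinelli, and Schweitzer~\cite{FRS23} analyze it for colorings based on graph distance, and also discuss the classical sign patterns of matrix functions. With random colors, the signed probes form a CountSketch~\cite{CCF04} of each row, and our rule for choosing a coloring is that of the Count-Min sketch~\cite{CM05}. Larsen, Pagh, and T\v{e}tek~\cite{LPT21} showed that the median of three CountSketches estimates a coordinate with variance inversely quadratic in the number of colors. Our choice between two colorings exploits the same effect.

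\section{Preliminaries}
\label{sec:prelims}

Let $G=(V,E,w)$ be connected and loopless, with $m\ge2$ edges and $n\le m+1$ vertices. Polynomially bounded weights means that $m^{-c}\le w_e\le m^c$ for a constant $c$, and $w_{\min}$ is the least weight. High probability means $1-m^{-C}$ for any desired constant $C$. Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. For a vector $v$ and an index set $F$, the vector $v_F$ agrees with $v$ on $F$ and is zero elsewhere. The all-ones vector is $\one$.

The count $\cT(G)$ is the sum of $\prod_{e\in T}w_e$ over all spanning trees $T$. Put $d=n-1$, and label the vertices $0,1,\dots,d$. The \emph{reduced Laplacian} is the symmetric $d\times d$ matrix $L$ with
\[
x^\top Lx=\sum_{e=uv\in E}w_e(x_u-x_v)^2\qquad\text{for } x\in\R^d,\text{ where }x_0:=0.
\]
Its off-diagonal entries are nonpositive, and it is diagonally dominant: $L_{ii}\ge\sum_{j\ne i}|L_{ij}|$ for all $i$. Kirchhoff's matrix tree theorem says that $\cT(G)=\det L$.

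The one algorithmic result we cite is the following, in which $\|x\|_N=(x^\top Nx)^{1/2}$.

\begin{theorem}[Spielman and Teng~\cite{ST14}; see also~\cite{KMP10}]
\label{thm:solver}
Given a symmetric, positive definite, diagonally dominant matrix $N$ with $O(m)$ nonzero entries, a vector $y$, and $0<\delta\le 1/2$, one can compute in expected time $\Otil(m\log(1/\delta))$ a vector $x$ with $\|x-N^{-1}y\|_N\le\delta\|N^{-1}y\|_N$.
\end{theorem}

If all eigenvalues of $N$ are at least $\mu>0$, then $\|z\|\le\mu^{-1/2}\|z\|_N$ for all $z$, and $\|N^{-1}y\|_N\le\mu^{-1/2}\|y\|$. The output then satisfies
\begin{equation}
\label{eq:solver}
\|x-N^{-1}y\|\le\delta\|y\|/\mu .
\end{equation}
As in~\cite{LPY25}, we count arithmetic operations and leave bit complexity aside. The error of the solver is tracked explicitly.

\section{Overview}
\label{sec:overview}

We scale $L$ so that its logarithm has a convergent power series. Define
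\begin{equation}
\label{eq:defs}
s=2\sum_{e\in E}w_e,\qquad \gamma=\frac{w_{\min}}{n^2s},\qquad M=\frac{L}{s},\qquad P=I-M .
\end{equation}
The bounds on the weights give $\log(1/\gamma)=O(\log m)$. The next lemma plays the role that localization plays in~\cite{LPY25}.

\begin{lemma}
\label{lem:log}
The eigenvalues of $M$ lie in $[\gamma,1]$. The matrix $A:=-\log M$ is entrywise nonnegative, has $\|A\|\le\log(1/\gamma)$, and satisfies
\[
\log\cT(G)=d\log s-\Tr A .
\]
\end{lemma}

\begin{proof}
As $L$ is positive semidefinite, its eigenvalues are at most $\Tr L\le s$. A unit vector $x$ has a coordinate with $x_v^2\ge1/n$. Cauchy--Schwarz along a path of fewer than $n$ edges from $v$ to $0$ gives $x^\top Lx\ge w_{\min}x_v^2/n\ge\gamma s$. This proves the bounds on the eigenvalues of $M$ and on $\|A\|$.

It follows that $\|P\|<1$, so $A=\sum_{k\ge1}P^k/k$. The entries of $P$ are nonnegative, since $L_{ii}\le s$ and $L_{ij}\le0$ for $i\ne j$. Hence so are those of $A$. Finally, $\Tr A=-\log\det M=d\log s-\log\det L$.
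\end{proof}

It remains to estimate $\Tr A$ to additive error $\eps/2$. We will see that $A$ can be applied to a vector in $\Otil(m)$ time, so the aim is to learn many diagonal entries from each product. Following~\cite{LPY25}, we measure the interference between them by an off-diagonal row sum.

\begin{definition}
Given an entrywise nonnegative matrix $A$, the \emph{correlation} of an index $i$ with a set $F\ni i$ is $\Cor(i,F)=\sum_{j\in F\setminus\{i\}}A_{ij}$.
\end{definition}

Color the indices at random with $b$ colors. A typical index has expected correlation at most about $\|A\|/b$ with its color class. The variance of a trace estimate depends on the \emph{square} of this correlation, whose mean can be of order $1/b$ rather than $1/b^2$, since $i$ may share a color with some $j$ for which $A_{ij}$ is large. A second coloring removes this loss, because independent nonnegative random variables satisfy
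\[
\E[\min(X,Y)^2]\le\E[XY]=\E[X]\,\E[Y].
\]
Moreover, $i$ can tell which of its two classes is better without knowing $A_{ii}$, because
\begin{equation}
\label{eq:compare}
(A\one_F)_i=A_{ii}+\Cor(i,F)\qquad\text{for every }F\ni i .
\end{equation}
This leads to variance $O(n\|A\|^2/b^2)$, so $b=\Otil(\sqrt n\,\eps^{-1})$ colors are enough. Section~\ref{sec:tools} gives the details, and Section~\ref{sec:algorithm} sets the parameters.

\section{Estimating Traces and Applying Logarithms}
\label{sec:tools}

An \emph{$\eta$-oracle} for $A\in\R^{d\times d}$ is a procedure that, on a query $v\in\{-1,0,1\}^d$, reports $Av$ with error at most $\eta$ in every coordinate. We first estimate the trace using such an oracle, and then build the oracle from Theorem~\ref{thm:solver}.

\subsection{Estimating the Trace of a Nonnegative Matrix}

\begin{lemma}
\label{lem:trace}
Let $A\in\R^{d\times d}$ be entrywise nonnegative and let $b\ge1$ be an integer. Using $4b$ queries to an $\eta$-oracle for $A$ and $O(bd)$ further time, one can compute a random number $Z$ with
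\[
\E\big[(Z-\Tr A)^2\big]^{1/2}\le\frac{\sqrt{2d}\,\|A\|}{b}+4d\eta .
\]
\end{lemma}

\begin{proof}
The estimator has three steps.
\begin{enumerate}
\item Draw two independent colorings of $\{1,\dots,d\}$. In each, the indices receive independent uniform colors from $\{1,\dots,b\}$. Let $F_i'$ and $F_i''$ be the two color classes containing $i$.
\item Query $\one_F$ for each of the $2b$ color classes $F$. Let $F_i$ be the class $F\in\{F_i',F_i''\}$ with the smaller reported value of $(A\one_F)_i$, breaking ties arbitrarily.
\item Draw a fresh uniform $r\in\{-1,1\}^d$, and query $r_F$ for each of the $2b$ classes $F$. Return $Z=\sum_i r_iz_i$, where $z_i$ is the reported value of $(Ar_{F_i})_i$.
\end{enumerate}

We first bound the correlations $\rho_i=\Cor(i,F_i)$. The variables $X_i=\Cor(i,F_i')$ and $Y_i=\Cor(i,F_i'')$ are independent and nonnegative, each with mean $\sum_{j\ne i}A_{ij}/b\le(A\one)_i/b$. By~\eqref{eq:compare}, step~2 ensures $0\le\rho_i\le\min(X_i,Y_i)+2\eta$. Therefore
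\begin{equation}
\label{eq:rho}
\sum_i\E[\rho_i^2]\le\sum_i\E[X_i+2\eta]\,\E[Y_i+2\eta]
\le\Big\|\frac{A\one}{b}+2\eta\one\Big\|^2
\le d\Big(\frac{\|A\|}{b}+2\eta\Big)^2 .
\end{equation}

Next, condition on the outcome of steps 1 and 2. Let $C_{ij}=A_{ij}$ if $j\in F_i\setminus\{i\}$, and $C_{ij}=0$ otherwise, so that row $i$ of $C$ is nonnegative and sums to $\rho_i$. With exact answers in step~3, the output would be
\[
Z^*=\sum_i r_i(Ar_{F_i})_i=\Tr A+\sum_{i<j}(C_{ij}+C_{ji})\,r_ir_j .
\]
The products $r_ir_j$ for $i<j$ are orthonormal random variables, so
\[
\E_r\big[(Z^*-\Tr A)^2\big]=\sum_{i<j}(C_{ij}+C_{ji})^2\le2\sum_{i,j}C_{ij}^2\le2\sum_i\rho_i^2 .
\]
Take expectations and apply~\eqref{eq:rho}. Since $|Z-Z^*|\le d\eta$ always holds, the triangle inequality gives
\[
\E\big[(Z-\Tr A)^2\big]^{1/2}\le\sqrt{2d}\Big(\frac{\|A\|}{b}+2\eta\Big)+d\eta\le\frac{\sqrt{2d}\,\|A\|}{b}+4d\eta . \qedhere
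\]
\end{proof}

\subsection{Applying the Matrix Logarithm}

The series $\sum_kP^k/k$ converges too slowly to be evaluated directly. We use the standard device of passing from $I$ to $M$ through geometrically decreasing shifts (see, e.g.,~\cite{KLMMS14}), so that each step has a rapidly converging series.

\begin{lemma}
\label{lem:oracle}
For $\eta\ge m^{-O(1)}$, the matrix $A=-\log M$ has an $\eta$-oracle that takes expected time $\Otil(m)$ per query.
\end{lemma}

\begin{proof}
Let $K=O(\log m)$ be a positive integer with $(K^2+1+1/\gamma)2^{-K}\sqrt d\le\eta$. For $j\ge0$, put
\[
M_j=M+2^{-j}P=(1-2^{-j})M+2^{-j}I,\qquad Q_j=2^{-j-1}M_j^{-1}P .
\]
All these matrices are diagonal in an orthonormal eigenbasis of $M$. The eigenvalues of $M_j$ are at least $2^{-j}$, so $\|Q_j\|\le1/2$. From $M_0=I$ and $M_{j+1}=M_j(I-Q_j)$ we get
\[
-\log M_K=\sum_{j=0}^{K-1}\sum_{k\ge1}\frac{Q_j^k}{k}.
\]
The terms with $k>K$ have total norm at most $K\sum_{k>K}2^{-k}/k\le2^{-K}$. Also $\|\log M_K-\log M\|\le\log(1+2^{-K}/\gamma)\le2^{-K}/\gamma$. Hence
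\begin{equation}
\label{eq:series}
\Big\|A-\sum_{j=0}^{K-1}\sum_{k=1}^{K}\frac{Q_j^k}{k}\Big\|\le(1+1/\gamma)2^{-K}.
\end{equation}

We apply this double sum to the query $v$ term by term. Fix $j$, and note that $M_j$ is diagonally dominant with $O(m)$ nonzero entries. Starting from $u_0=v$, obtain $u_k$ by running Theorem~\ref{thm:solver} with $N=M_j$, $y=2^{-j-1}Pu_{k-1}$, and $\delta=2^{-K}$. By~\eqref{eq:solver}, $\|u_k-Q_ju_{k-1}\|\le\frac\delta2\|u_{k-1}\|$. Since $\|Q_j\|\le1/2$, induction on $k$ gives $\|u_k\|\le\|v\|$ and
\[
\|u_k-Q_j^kv\|\le\tfrac\delta2\|v\|+\tfrac12\|u_{k-1}-Q_j^{k-1}v\|\le\delta\|v\| .
\]
Report the sum of the vectors $u_k/k$ over all $0\le j<K$ and $1\le k\le K$. By~\eqref{eq:series}, its distance from $Av$ is at most $(K^2+1+1/\gamma)2^{-K}\|v\|\le\eta$. The cost is $K^2$ solves and products with $P$, each in expected time $\Otil(m)$.
\end{proof}

\section{Algorithm and Analysis}
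\label{sec:algorithm}

The full algorithm, shown in Figure~\ref{fig:alg}, takes the median of a few runs of the trace estimator.

\begin{figure}[!ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{CountTrees}$(G,\eps)$: returns $\cT(G)$ to within a factor of $1+\eps$, with high probability.
\begin{enumerate}
\item If $\eps<m^{-3}$, return $\det L$, computed by Gaussian elimination.
\item With $s$ and $\gamma$ as in~\eqref{eq:defs}, set $b=\lceil20\sqrt d\,\log(1/\gamma)/\eps\rceil$ and $\eta=\eps/(50d)$.
\item Make $R=\Theta(\log m)$ independent runs of the estimator of Lemma~\ref{lem:trace}, with $b$ colors and the $\eta$-oracle of Lemma~\ref{lem:oracle}. A run that exceeds eight times the bound on its expected time is stopped and given the value $0$.
\item Return $s^de^{-\widehat Z}$, where $\widehat Z$ is the median of the $R$ values.
\end{enumerate}
\end{minipage}}
\caption{Counting spanning trees by estimating a single trace.}
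\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps<m^{-3}$, step~1 gives the exact answer in time $O(n^3)\le O(\eps^{-1})$. Otherwise $\eta\ge m^{-O(1)}$, so Lemma~\ref{lem:oracle} applies. By Lemmas~\ref{lem:log} and~\ref{lem:trace}, a run with no time limit returns a value $Z$ with
\[
\E\big[(Z-\Tr A)^2\big]^{1/2}\le\frac{\sqrt2\,\eps}{20}+\frac{4\eps}{50}<\frac{\eps}{6}.
\]
By Markov's inequality, $|Z-\Tr A|>\eps/2$ has probability at most $1/9$, and the time limit is exceeded with probability at most $1/8$. Each run in step~3 is therefore within $\eps/2$ of $\Tr A$ with probability at least $3/4$. By Hoeffding's inequality, so is the median, except with probability $e^{-R/8}$. This is at most $m^{-C}$ for $R\ge8C\log m$. When the median is accurate, Lemma~\ref{lem:log} shows that the output is within a factor of $e^{\eps/2}\le1+\eps$ of $\cT(G)$.

A run makes $4b=O(\sqrt n\,\eps^{-1}\log m)$ queries, each of expected cost $\Otil(m)$, and does $O(bn)$ other work. Its time limit is thus $\Otil(m\sqrt n\,\eps^{-1})$, and there are $O(\log m)$ runs.
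\end{proof}

\end{document}
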